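\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bv}{{\bf v}}
\newcommand{\br}{{\bf r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The Brown--Colbourn Property with Exponent $3/2$\\ Characterizes Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Royle and Sokal proved that a graph has the multivariate Brown--Colbourn property if and only if it is series-parallel. We place this property in a scale indexed by an exponent $\alpha\le2$, and show that the best exponent of a graph is minor-monotone. It equals $2$ for series-parallel graphs and $3/2$ for all other planar graphs, and it is at most $4/3$ for nonplanar graphs. Its minimum over $n$-vertex graphs is $(n-1)/(n-2)$. In the univariate case, we show that the roots for simple planar graphs are dense outside a sector of half-angle $69.1^\circ$. In particular, simple planar graphs have reliability roots of modulus greater than $1.07$.
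\end{abstract}

\section{Introduction}

Think of a connected graph $G=(V,E)$ as a network whose edges break down independently, edge $e$ with probability $q_e$.\footnote{Loops and multiple edges are allowed unless a graph is called simple. We write $n=|V|$, $m=|E|$ and $\bv^A=\prod_{e\in A}v_e$.} The probability that the surviving edges connect all the vertices is the \emph{reliability polynomial} $R_G({\bf q})$. After the substitution $q_e=1/(1+v_e)$ it becomes ${\bf q}^E\,C_G(\bv)$, where
\begin{equation}
 C_G(\bv)=\sum_{A\subseteq E:\ (V,A)\text{ connected}}\bv^A .
\end{equation}
We write $C_G(v)$ when all the weights equal $v$.

Brown and Colbourn \cite{BC} conjectured that every root of $R_G(q)$ satisfies $|q|\le1$. For loopless $G$ this says that $C_G(v)$ has no root in the disc $|1+v|<1$. Wagner \cite{W} proved it for series-parallel graphs, and Sokal \cite{S} proposed a multivariate version. Royle and Sokal \cite{RS} refuted both versions, and proved the following.
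\begin{quote}
{\bf Theorem} \cite[Theorem 5.6]{RS}. A loopless connected graph $G$ is series-parallel if and only if there is a $\lambda>0$ such that $C_G(\bv)\ne0$ whenever $|\lambda+v_e|<\lambda$ for all $e$. In that case one can take $\lambda=1$.
\end{quote}
Their planar counterexamples reach $|q|\approx1.0033$, and their simple planar ones reach $|q|\approx1.000001$. They asked for the closure of the set of roots, for all graphs, for planar graphs, and for simple planar graphs.

Chang and Shrock \cite{CS} later found families of strips violating the conjecture. Brown and Mol \cite{BM} raised the largest known modulus from about $1.04$ to $1.113$, using nonplanar graphs. Bencs, Piombi and Regts \cite{BPR} showed that the closure of the roots contains a neighbourhood of every point of $|q|=1$, except possibly the roots of unity of order at most four. Buys \cite{Buys} proved that the roots of simple graphs are dense in $|q|\le1$. We know of no published planar example with $|q|>1.05$.

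The theorem above does not distinguish among the graphs that fail the property, and it supplies no zero-free region for them. To do both, we replace the discs by the convex regions
\begin{equation}
 D(\alpha,\Lambda)=\{v\in\mathbb C:\ \Re v<-\Lambda|v|^\alpha\},\qquad 1<\alpha\le2,\quad\Lambda>0 .
\end{equation}
These touch the imaginary axis at $0$, with order of contact $\alpha$. The region $D(2,\Lambda)$ is the disc $|\lambda+v|<\lambda$ with $\lambda=1/(2\Lambda)$.
\begin{quote}
{\bf Definition.} A connected graph $G$ has \emph{property} BC$(\alpha)$ if, for some $\Lambda$, we have $C_G(\bv)\ne0$ whenever all $v_e\in D(\alpha,\Lambda)$. The \emph{exponent} $\alpha(G)$ is the supremum of these $\alpha$.
\end{quote}
We may always take $\Lambda\ge1$. Then $|v_e|<1$, so loops are harmless, and the property becomes stronger as $\alpha$ increases. Royle and Sokal's theorem says that BC$(2)$ characterizes series-parallel graphs. Our main result (Theorem~\ref{thm:main}) is that BC$(3/2)$ characterizes planar graphs, and that
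\[
 \alpha(G)\ \begin{cases}
 =2&\text{if $G$ is series-parallel,}\\
 =3/2&\text{if $G$ is planar but not series-parallel,}\\
 \le4/3&\text{if $G$ is not planar.}
 \end{cases}
\]
The exponent cannot decrease on passing to a connected minor (Lemma~\ref{lem:minor}), so it behaves somewhat like Colin de Verdi\`ere's invariant \cite{CdV}. We also prove that every graph on $n\ge3$ vertices has property BC$(\frac{n-1}{n-2})$, and that this is sharp for $K_n$ (Theorem~\ref{thm:all}).

For planar graphs we obtain $\Lambda=3m^{5/2}$. One would like a constant independent of the graph, but none exists, even in the univariate case. Indeed, the roots of $C_G(v)$ for simple planar $G$ are dense outside the sector $|\arg(-v)|<69.1^\circ$ (Theorem~\ref{thm:sector}). This gives reliability roots of modulus greater than $1.07$. It answers the planar parts of Royle and Sokal's question only partially: we do not decide whether planar reliability roots are bounded.

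Section~\ref{sec2} constructs zeros for $K_n$ and $K_{3,3}$. Section~\ref{sec3} collects duality and reduction formulae, which Section~\ref{sec4} applies to the univariate problem. Section~\ref{sec5} proves the characterization of planarity, and Section~\ref{sec6} treats arbitrary graphs.

\section{The exponent is at most $4/3$ for $K_5$ and $K_{3,3}$}\label{sec2}

Let $T_G$ and $U_G$ be the homogeneous parts of $C_G$ of degrees $n-1$ and $n$. By the matrix-tree theorem, $T_G(\bv)=\det L(\bv)$, where $L$ is the weighted Laplacian with the row and column of one vertex removed. Classifying unicyclic subgraphs by their cycle gives
\begin{equation}\label{eq:U}
 U_G(\bv)=\sum_{\text{cycles }C}\bv^C\,T_{G/C}(\bv).
\end{equation}

\begin{lemma}\label{lem:zeros}
Let $\omega_e$ be nonzero real weights such that $L(\omega)$ has nullity $d\ge2$ and $U_G(\omega)\ne0$. Then $G$ does not have property {\rm BC}$(\alpha)$ for any $\alpha>1+1/d$.
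\end{lemma}

\begin{proof}
The matrix $L(|\omega|)$ is positive definite. Simultaneous diagonalization therefore gives $T_G(\omega+y|\omega|)=by^d+O(y^{d+1})$, with $b$ real and nonzero. For $\eps>0$ put
\[
 v_e=i\eps\omega_e-\eps^{1+1/d}x\,|\omega_e| .
\]
As $\eps\to0$, locally uniformly in $x\in\mathbb C$,
\[
 \eps^{-1}(i\eps)^{1-n}C_G(\bv)\longrightarrow b(ix)^d+iU_G(\omega).
\]
The limit has a root $x_0$ with $\Re x_0>0$. For $d\ge3$ this holds because the roots are equally spaced on a circle, and for $d=2$ because their square is purely imaginary. By Hurwitz's theorem, $C_G(\bv)$ vanishes at some $x=x_0+o(1)$. At this zero, $|v_e|$ has exact order $\eps$, while $-\Re v_e$ is positive and has exact order $\eps^{1+1/d}$. So if $\alpha>1+1/d$ and $\Lambda$ is given, all $v_e$ lie in $D(\alpha,\Lambda)$ for small $\eps$.
\end{proof}

\begin{proposition}\label{prop:examples}
We have $\alpha(K_n)\le(n-1)/(n-2)$ for $n\ge4$, and $\alpha(K_{3,3})\le4/3$.
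\end{proposition}

\begin{proof}
For $K_n$, choose nonzero reals $a_i$ with sum $0$, and put $\omega_{ij}=a_ia_j$. The full Laplacian is $-aa^{\rm T}$, so $d=n-2$. Contracting a cycle gives a complete graph on $k$ vertices whose weights have the same form, again with sum $0$. For $k\ge2$, Cayley's formula evaluates its tree polynomial as $(\prod a_i)(\sum a_i)^{k-2}$, which vanishes if $k\ge3$. Hence only cycles of lengths $n$ and $n-1$ contribute to \eqref{eq:U}. They contribute $\prod a_i^2$ and $-\prod a_i^2$ each, respectively. Thus
\[
 U_{K_n}(\omega)=\frac{(n-1)!-n(n-2)!}{2}\prod_i a_i^2\ne0 .
\]

For $K_{3,3}$, put $\omega_{ij}=a_ib_j$, where $a$ and $b$ are supported on the two sides, have nonzero entries there, and each have sum $0$. The full Laplacian is $-ab^{\rm T}-ba^{\rm T}$, so $d=3$. Let $P=\prod a_i^2\prod b_j^2$. Each of the six hexagons contributes $P$ to \eqref{eq:U}. Contracting the quadrilateral that avoids $i$ and $j$ leaves a triangle with weights $\omega_{ij},-\omega_{ij},-\omega_{ij}$, whose tree polynomial is $-\omega_{ij}^2$. So each of the nine quadrilaterals contributes $-P$, and $U_{K_{3,3}}(\omega)=-3P\ne0$.
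\end{proof}

The case $n=4$ recovers the branch of order $3/2$ found in \cite[Section 2]{RS}.

\section{Duality and reduction formulae}\label{sec3}

For a connected graph $H$, let
\[
 Z_H(\br)=\sum_{A\subseteq E(H)\text{ acyclic}}\ \prod_{e\in A}(-r_e).
\]
A spanning subgraph of a plane graph $G$ is connected exactly when the complementary edges form a forest in the dual $G^*$. Therefore
\begin{equation}\label{eq:dual}
 C_G(\bv)=\bv^E\,Z_{G^*}(\br),\qquad r_e=-1/v_e .
\end{equation}
In these variables, $v\in D(\alpha,\Lambda)$ means that $\Re r>\Lambda|r|^{2-\alpha}$.

A \emph{network} is a connected plane graph $H$ with two distinct terminals $s,t$ on its outer face. Let $H/st$ be the planar graph obtained by identifying them. The polynomial $Z_{H/st}$ counts the forests of $H$ that do not join $s$ to $t$. Define the \emph{effective weight}
\[
 \rho_H=1-Z_H/Z_{H/st}.
\]
Splitting forests according to whether they join the terminals gives the usual rules. A copy of $H$ inside a larger graph acts as one edge of weight $\rho_H$, up to the overall factor $Z_{H/st}$. Parallel composition adds the values of $\rho$, and series composition multiplies the values of $1-1/\rho$.

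We shall also need the first correction to Kirchhoff's theory at large weights. Give the edges of $H$ complex conductances $a_e$, and suppose that the Laplacian restricted to the nonterminal vertices is invertible. Let $\Gamma$ be its inverse, extended by zero to the terminals. Let $\phi$ be the function that is harmonic off the terminals, with $\phi_s=0$ and $\phi_t=1$. The effective conductance is $c=\sum_{e=xy}a_e(\phi_x-\phi_y)^2$.

\begin{lemma}\label{lem:expand}
Suppose that $c\ne0$ and that $r_e=a_e/\eps+\frac12+O(\eps)$ as $\eps\to0$. Then $Z_{H/st}(\br)\ne0$ for small $\eps$, and
\[
 \rho_H(\br)=\frac c\eps+\sum_{e=xy}(\phi_x-\phi_y)^2\Big[\frac12+a_e(\Gamma_{xx}+\Gamma_{yy}+\Gamma_{xy})\Big]+O(\eps).
\]
\end{lemma}

The proof starts from a known formula for two-component forests \cite{LC,RSW}. Cinkir \cite{Cinkir} has a related identity for the tau constant of a metrized graph.

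\begin{proof}
The top-degree part of $Z_{H/st}$ is, up to sign, the determinant of the restricted Laplacian. This gives the first claim.

Let $\chi_H$ be the total weight of the two-component spanning forests of $H$, divided by that of its spanning trees, both computed with weights $a_e$. Keeping the top two homogeneous parts of $Z_H$ and $Z_{H/st}$ gives
\begin{equation}\label{eq:rho1}
 \rho_H(\br)=\frac{T_H(\br)}{T_{H/st}(\br)}+1-c\,(\chi_H-\chi_{H/st})+O(\eps).
\end{equation}
The first term is the effective conductance for the weights $r_e$. Since the energy is stationary at $\phi$, it equals $c/\eps+\frac12\sum_e(\phi_x-\phi_y)^2+O(\eps)$.

The Green's function of $H$ grounded only at $s$ is $\Gamma'=\Gamma+\phi\phi^{\rm T}/c$. In a two-component forest, the tree not containing $s$ has one more vertex than it has edges. Counting its vertices and edges by the matrix-tree theorem, we get
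\[
 \chi_H=\sum_x\Gamma'_{xx}-\sum_{e=xy}a_e(\Gamma'_{xx}\Gamma'_{yy}-\Gamma_{xy}'^{\,2}).
\]
The same formula with $\Gamma$ gives $\chi_{H/st}$. Hence
\[
 c\,(\chi_H-\chi_{H/st})=\sum_x\phi_x^2-\sum_{e=xy}a_e(\phi_x^2\Gamma_{yy}+\phi_y^2\Gamma_{xx}-2\phi_x\phi_y\Gamma_{xy}).
\]
Add $\sum_ea_e(\phi_x-\phi_y)^2(\Gamma_{xx}+\Gamma_{yy}+\Gamma_{xy})$ to the right side. The result can be written as
\[
 \sum_x\Big\{\phi_x^2+\sum_{e=xy}a_e\big[2\phi_x(\phi_x-\phi_y)\Gamma_{xx}-\phi_x^2(\Gamma_{xx}-\Gamma_{xy})\big]\Big\},
\]
where the inner sum runs over the edges at $x$. The inner sum equals $-\phi_x^2$ at a nonterminal and $0$ at a terminal. The total is therefore $\phi_s^2+\phi_t^2=1$. Substitution in \eqref{eq:rho1} completes the proof.
\end{proof}

\section{Roots of simple planar graphs are dense outside a sector}\label{sec4}

Define $\theta_0\in(\pi/4,\pi/2)$ by $\cos2\theta_0=-\sqrt5/3$, so that $\theta_0\approx69.095^\circ$.

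\begin{theorem}\label{thm:sector}
The roots of $C_G(v)$, as $G$ ranges over connected simple planar graphs, are dense in the region $|\arg(-v)|\ge\theta_0$. In particular, the supremum of the moduli of their reliability roots is at least
\[
 1/\sin\theta_0=(\sqrt{15}-\sqrt3)/2=1.0704\ldots
\]
\end{theorem}

As in \cite{BPR}, we study all the effective weights that can be realized at one value of $v$. The new step is to build, from weights of extreme argument, a planar grid whose effective weight has a still more extreme argument.

\begin{proof}
The second assertion follows from the first, because the ray $\arg(-v)=\theta_0$ passes at distance $\sin\theta_0$ from $-1$. Suppose, then, that a nonempty open subset $\Omega$ of $\{v\ne0:|\arg(-v)|>\theta_0\}$ contains no root.

Let $H$ be a connected plane graph. Subdividing every edge of $H^*$ into three produces a simple planar graph, whose polynomial is $(3v^2)^{|E(H)|}C_{H^*}(v/3)$ by series reduction \cite[Section 3]{RS}. By \eqref{eq:dual},
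\begin{equation}\label{eq:nonzero}
 Z_H\ne0\quad\text{when all weights equal } r_0=-3/v\text{ and }v\in\Omega .
\end{equation}

\medskip\noindent{\bf Step 1: Every network with weights $r_0$ has $\Re\rho_H\ge\frac12$ on $\Omega$.}
By \eqref{eq:nonzero}, $\rho_H$ is holomorphic on $\Omega$. It is a nonconstant rational function, since $\rho_H/r_0$ has a positive limit as $r_0\to\infty$. If the claim fails, then $y=1-1/\rho_H$ takes all values in some open subset of $|y|>1$. Such a set contains a solution of $y^k=1-j$ for some positive integers $j,k$. Put $k$ copies of $H$ in series, and $j$ copies of the result in parallel. This network has effective weight $j/(1-y^k)=1$, so its polynomial $Z$ vanishes, contrary to \eqref{eq:nonzero}. (This is the density argument of \cite{BC}.)

\medskip\noindent{\bf Step 2: The extreme directions.}
Fix $v\in\Omega$, and let $\cR$ be the closure of the set of effective weights of networks with weights $r_0$. Let $-\theta_1$ and $\theta_2$ be the infimum and supremum of the argument on $\cR$. Replacing $v$ and $\Omega$ by their conjugates if necessary, we may assume that $\theta_1\le\theta_2$. As $r_0\in\cR$, we have
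\[
 |\theta_1|\le\theta_2,\qquad\theta_0<\theta_2\le\pi/2,\qquad\Im(e^{i\theta_1}\rho)\ge0\quad\text{for all }\rho\in\cR .
\]
By substitution and continuity, a network with weights in $\cR$ has its effective weight in $\cR$, provided that $Z_{H/st}\ne0$.

Let $\rho\in\cR$. Putting $j$ copies in parallel, and $k$ copies of the result in series, gives $y=(1-1/(j\rho))^k$. Letting $j,k\to\infty$, we can make $y$ tend to $e^{-u}$ for any $u$ that is a positive multiple of $1/\rho$. Now let $\arg\rho$ tend to an extreme value. We find that if $\arg a\in\{-\theta_1,\theta_2\}$ and $\eps>0$ is small, then
\begin{equation}\label{eq:avail}
 \frac1{1-e^{-\eps/a}}=\frac a\eps+\frac12+O(\eps)\quad\text{belongs to }\cR .
\end{equation}

\medskip\noindent{\bf Step 3: A grid.}
Draw paths $P_0,\dots,P_N$ from $s$ to $t$ side by side, each with $L$ edges. For $1\le j\le N$ and $1\le l<L$, join the $l$th interior vertices of $P_{j-1}$ and $P_j$ by a rung. Choose $\eta>0$ and $\beta_1,\dots,\beta_{L-1}>0$, and put
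\[
 a_e=\eta^je^{-i\theta_1}\ \text{ on }P_j,\qquad a_e=\eta^j\beta_le^{i\theta_2}\ \text{ on the $l$th rung between $P_{j-1}$ and $P_j$}.
\]
The function $\phi=l/L$ is harmonic, and the rungs carry no current. Thus $e^{i\theta_1}c>0$.

Put $\zeta=e^{i(\theta_1+\theta_2)/2}$. Let $J_\beta$ be the tridiagonal matrix of order $L-1$ with diagonal entries $2+\zeta^2\beta_l$ and off-diagonal entries $-1$, and assume that it is invertible. Multiply the restricted Laplacian by $e^{i\theta_1}$, and scale the rows and columns belonging to $P_j$ by $\eta^{-j/2}$. As $\eta\to0$, the result tends to the block-diagonal matrix with blocks $J_0,J_\beta,\dots,J_\beta$. So Lemma~\ref{lem:expand} applies for small $\eta$, and its constant term tends to $S(0)+NS(\beta)$, where
\[
 S(\beta)=\frac1{L^2}\sum_{l=0}^{L-1}\Big[\frac12+(J_\beta^{-1})_{ll}+(J_\beta^{-1})_{l+1,l+1}+(J_\beta^{-1})_{l,l+1}\Big].
\]
Here entries with an index $0$ or $L$ are zero. Use the weights \eqref{eq:avail}. The leading term $c/\eps$ contributes nothing to $\Im(e^{i\theta_1}\rho_H)$. Letting $\eps\to0$, then $\eta\to0$, then $N\to\infty$, we obtain
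\begin{equation}\label{eq:S}
 \Im\big(e^{i\theta_1}S(\beta)\big)\ge0 .
\end{equation}

If $\theta_1=\theta_2=\pi/2$, take $L=2$ and $\beta_1=3$. Then $J_\beta=-1$ and $S(\beta)=-1/4$, contradicting \eqref{eq:S}. So from now on $\Re\zeta>0$. In this case $J_\beta$ is always invertible, because $\zeta^{-1}J_\beta$ has positive definite real part.

\medskip\noindent{\bf Step 4: Periodic rungs.}
Fix $k>0$ and a large $\ell$. Put $\mu=\ell/L$ and $\beta_l=\mu^2(1+h\cos k\mu l)$, with $h$ real and small. For $h=0$ and $l\le l'$,
\[
 \mu(J_\beta^{-1})_{ll'}=\frac{\mu\sinh(\kappa l)\sinh(\kappa(L-l'))}{\sinh\kappa\,\sinh(\kappa L)},\qquad 2\cosh\kappa=2+\zeta^2\mu^2 .
\]
As $L\to\infty$, this differs by a uniform $o(1)$ from $g_\ell(\mu l,\mu l')$, where $g_\ell$ is the symmetric kernel
\[
 g_\ell(x,y)=\frac{\sinh(\zeta x)\sinh(\zeta(\ell-y))}{\zeta\sinh(\zeta\ell)}\qquad(0\le x\le y\le\ell).
\]
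For large $\ell$ we have $|g_\ell(x,y)|\le3e^{-|x-y|\Re\zeta}$. Hence the Neumann series in $h$ for $\mu J_\beta^{-1}$ converges geometrically for $|h|\le(\Re\zeta)/12$, uniformly in the limits below, and we may take these limits term by term.

As $L\to\infty$, the sums in each term become integrals. As $\ell\to\infty$, the kernel $g_\ell(x,y)$ may be replaced by $g(x-y)$, where $g(x)=e^{-\zeta|x|}/(2\zeta)$, because the error decays exponentially with the distance from the endpoints. The term linear in $h$ averages to zero. In the quadratic term, $\cos kx\cos ky$ averages to $\frac12\cos k(x-y)$. Therefore
\[
 \Phi(h):=\lim_{\ell\to\infty}\lim_{L\to\infty}\frac\ell3S(\beta)
 =\frac1{2\zeta}+\frac{\zeta^4h^2}2\int_{-\infty}^\infty g(x)\,(g*g)(x)\cos kx\,dx+O(h^3).
\]
Since $(g*g)(x)=(1+\zeta|x|)e^{-\zeta|x|}/(4\zeta^3)$, evaluating the integral gives
\begin{equation}\label{eq:Phi}
 \zeta\,\Phi(h)=\frac12+\frac{h^2}{32}\,z(1+2z)+O(h^3),\qquad z=\frac{4\zeta^2}{k^2+4\zeta^2}.
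\end{equation}
By \eqref{eq:S}, we must have $\Im(e^{i\theta_1}\Phi(h))\ge0$.

If $\theta_1<\theta_2$, this already fails at $h=0$. Otherwise $\zeta=e^{i\theta}$, where $\theta=\theta_1=\theta_2\in(\theta_0,\pi/2)$. Choose $k^2=4\sqrt5$. Then $\Im z>0$ and
\[
 1+4\Re z=\frac{10+6\sqrt5\cos2\theta}{|\sqrt5+\zeta^2|^2}<0 .
\]
Thus $\Im[z(1+2z)]=(\Im z)(1+4\Re z)<0$. By \eqref{eq:Phi}, the inequality fails for small $h\ne0$. This contradiction proves the theorem.
\end{proof}

Every region $D(\alpha,\Lambda)$ meets $|\arg(-v)|>\theta_0$ in a nonempty open set. So none of them is zero-free for all simple planar graphs. The interior of the sector remains unsettled.

\begin{question}
Is some sector $|\arg(-v)|<\theta$, intersected with a neighbourhood of $0$, free of roots for all planar graphs? Are the reliability roots of planar graphs bounded?
\end{question}

\section{Planarity is necessary and sufficient}\label{sec5}

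We first show that our properties pass to minors. Deletion works as in \cite[Lemma 5.4]{RS}. Contraction needs a separate argument, since $v_e$ cannot tend to infinity inside $D(\alpha,\Lambda)$.

\begin{lemma}\label{lem:minor}
If $G$ has property {\rm BC}$(\alpha)$, then so does every connected minor of $G$.
\end{lemma}

\begin{proof}
Suppose that $C_G$ is zero-free on $D(\alpha,\Lambda)^E$. It suffices to delete a non-bridge or contract a non-loop. If $e$ is not a bridge, let $v_e\to0$ inside $D(\alpha,\Lambda)$. Since $C_{G\setminus e}\not\equiv0$, Hurwitz's theorem shows that $C_{G\setminus e}$ is zero-free on $D(\alpha,\Lambda)^{E\setminus e}$. If $e$ is a bridge, then $C_G=v_eC_{G/e}$.

It remains to contract an edge $e$ that is neither a loop nor a bridge. Use the variables $r_f=-1/v_f$, and put
\[
 \gamma=2-\alpha,\qquad b=\cos(\pi\gamma/2),\qquad\mathcal P(\Lambda)=\{r:\Re r>\Lambda|r|^\gamma\}.
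\]
The function $\rho=-C_{G/e}/C_{G\setminus e}$ is holomorphic on $\mathcal P(\Lambda)^{E\setminus e}$, and $C_G=C_{G\setminus e}(1+\rho/r_e)$. So $\rho$ takes its values in the set $X=\{\rho:\Re\rho\ge-\Lambda|\rho|^\gamma\}$.

For large $B$, the set $X$ misses $(-\infty,-B]$. For large $B'$, the harmonic function
\[
 h(\rho)=\Re\big[\rho+(2\Lambda/b)(\rho+B)^\gamma\big]+B'
\]
is then positive on $X$. Indeed, this is clear where $\Re\rho\ge0$. On the rest of $X$ we have $|\arg\rho|\to\pi/2$ as $|\rho|\to\infty$, so that $\Re(\rho+B)^\gamma\sim b|\rho|^\gamma$.

Let $\Lambda'\ge\max(1,4\Lambda/b)$ and $\br\in\mathcal P(\Lambda')^{E\setminus e}$. Put $a_f=\Re r_f$, which is at least $\Lambda'$. For $\Re z>0$ define
\[
 r_f(z)=r_f+a_f(z+z^\gamma-2)/4 .
\]
Then $|r_f(z)|\le|r_f|+a_f(1+|z|)$, and so
\[
 \Re r_f(z)\ge a_f(2+b|z|^\gamma)/4,\qquad|r_f(z)|^\gamma<a_f(2+|z|^\gamma)/\Lambda' .
\]
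Thus $r_f(z)\in\mathcal P(\Lambda)$, and $h(\rho(\br(z)))$ is a positive harmonic function on the right half-plane. Harnack's inequality gives
\[
 h(\rho(\br))=h(\rho(\br(1)))\ge\lim_{x\to+\infty}h(\rho(\br(x)))/x .
\]
The limit is the effective resistance between the ends of $e$ in $G\setminus e$, with resistances $a_f/4$. It is therefore at least $\Lambda'/(4m)$. If $\Lambda'>4m\,h(0)$, we conclude that $\rho(\br)\ne0$, and hence that $C_{G/e}\ne0$.
\end{proof}

The positive half of the characterization comes from the next proposition, which holds for nonplanar $H$ as well.

\begin{proposition}\label{prop:forest}
Let $H$ be a connected graph with $m\ge1$ edges, and let $\Lambda=3m^{5/2}$. If $\Re r_e>\Lambda|r_e|^{1/2}$ for all $e$, then $Z_H(\br)\ne0$.
\end{proposition}

We use the fermionic representation of forests due to Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS}; see also \cite{CSS,BCHS}. The facts we need are rederived below. The weights may have very different sizes, which defeats a direct perturbation expansion. We overcome this by using the symmetry of the representation to choose coordinates along a maximum-weight spanning tree.

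\begin{proof}
{\bf Step 1: The representation.}
Work in a Grassmann algebra over $\mathbb C$. A \emph{vector} is a triple $x=(x_0,x_1,x_2)$ with $x_0$ even and $x_1,x_2$ odd. Put
\[
 \langle x,y\rangle=x_0y_0+x_2y_1+y_2x_1,\qquad u(\psi)=(1-\bar\psi\psi,\ \psi,\ \bar\psi),
\]
where $\psi,\bar\psi$ are odd. A vector has the form $u(\psi)$ if and only if $\langle x,x\rangle=1$ and $x_0$ has constant term $1$.

Choose a root $o$. Attach generators $\psi_i,\bar\psi_i$ to every other vertex, put $\psi_o=\bar\psi_o=0$, and write $u_i=u(\psi_i)$. For $i\ne o$, each element $X$ of the algebra is uniquely a linear combination of $1$ and the three components of $u_i$, with coefficients not involving $\psi_i,\bar\psi_i$. Let $\mathbb E_iX$ be the coefficient of $1$. Equivalently, $\mathbb E_iX$ is the coefficient of $\bar\psi_i\psi_i$ in $(1+\bar\psi_i\psi_i)X$. Put $\mathbb E=\prod_{i\ne o}\mathbb E_i$.

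For an edge $e=ij$ let
\begin{equation}\label{eq:f}
 f_e=1-\langle u_i,u_j\rangle=(\bar\psi_i-\bar\psi_j)(\psi_i-\psi_j)-\bar\psi_i\psi_i\bar\psi_j\psi_j .
\end{equation}
This element annihilates $\psi_i-\psi_j$ and $\bar\psi_i-\bar\psi_j$. So in any product containing $f_e$ we may identify the variables at $i$ and $j$. Consequently $f_e^2=0$, and the product of the $f_e$ around any cycle is zero. Also $\mathbb E_if_e=1$ if $i\ne o,j$. Removing leaves one at a time shows that $\mathbb E\prod_{e\in A}f_e=1$ for every forest $A$. Hence
\begin{equation}\label{eq:rep}
 Z_H(\br)=\mathbb E\exp\Big(-\sum_er_ef_e\Big).
\end{equation}

\medskip\noindent{\bf Step 2: Coordinates along a tree.}
For generators $\xi,\bar\xi$ and a vector $x$, put $\nu=\bar\xi\xi$ and $P=\bar\xi x_1+x_2\xi$, and define
\begin{equation}\label{eq:g}
 g_\xi x=\big((1-\nu)x_0-P,\ \ (1+\tfrac\nu2)x_1+x_0\xi,\ \ (1+\tfrac\nu2)x_2+x_0\bar\xi\,\big).
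\end{equation}
From $\nu\xi=\nu\bar\xi=0$ and $P^2=-2\nu x_2x_1$ we get $\langle g_\xi x,g_\xi x\rangle=\langle x,x\rangle$. By polarization, $g_\xi$ preserves the bilinear form. Moreover $g_\xi u(0)=u(\xi)$.

Let $g$ be a product of such maps not involving $\psi_i,\bar\psi_i$. Then $gu_i$ again has the form $u(\psi')$, and its components are linear in those of $u_i$. The substitution $u_i\mapsto gu_i$ therefore leaves the coefficient of $1$ unchanged. In other words, it preserves $\mathbb E_i$.

Let $T$ be a spanning tree maximizing $\prod_{t\in T}|r_t|$. Label the generators of each non-root vertex $\xi_t,\bar\xi_t$, where $t$ is the edge to its parent. Making the above substitutions from the root outwards, we may replace $u_i$ in \eqref{eq:rep} by
\[
 g_{\xi_{t_1}}\cdots g_{\xi_{t_k}}u(0),
\]
where $t_1,\dots,t_k$ is the path in $T$ from $o$ to $i$.

In $\langle u_i,u_j\rangle$ the common initial factors cancel. So $f_e$ now involves only the generators on the path $P_e\subseteq T$ joining the ends of $e$. By \eqref{eq:f} and \eqref{eq:g},
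\[
 f_e=(b_e\cdot\bar\xi)(b_e\cdot\xi)+h_e ,
\]
where $b_e\in\{0,\pm1\}^T$ is the signed indicator of $P_e$, and every monomial of $h_e$ has degree at least $4$. Let $\int$ extract the coefficient of $\prod_t\bar\xi_t\xi_t$. Then
\[
 Z_H(\br)=\int e^{-\bar\xi M\xi}\,e^W,\qquad M=\sum_er_eb_eb_e^{\rm T},\qquad W=\sum_{t\in T}\bar\xi_t\xi_t-\sum_er_eh_e .
\]

\medskip\noindent{\bf Step 3: The estimate.}
Let $\Delta$ be the diagonal matrix with entries $\Re r_t$ for $t\in T$. The Hermitian part of $M$ is at least $\Delta$. So $M$ is invertible, and $\Delta^{1/2}M^{-1}\Delta^{1/2}$ has operator norm at most $1$. All minors of the latter matrix thus have modulus at most $1$.

Give $\xi_t$ and $\bar\xi_t$ the weight $(\Re r_t)^{-1/2}$, and give a monomial the product of the weights of its factors. Let $\|X\|$ be the correspondingly weighted sum of the moduli of the coefficients of $X$. This norm is submultiplicative.

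We have $\int e^{-\bar\xi M\xi}=\det(-M)$. For a monomial $X$, the ratio $\int e^{-\bar\xi M\xi}X/\det(-M)$ is zero or, by Jacobi's complementary minor identity, plus or minus the minor of $M^{-1}$ indexed by $X$. Its modulus is therefore at most $\|X\|$. It follows that
\begin{equation}\label{eq:pert}
 \big|Z_H(\br)/\det(-M)-1\big|\le e^{\|W\|}-1 .
\end{equation}

The hypothesis implies $|r_e|\ge\Re r_e>\Lambda^2$, so $\sum_t\|\bar\xi_t\xi_t\|\le m/\Lambda^2\le1/9$. By the choice of $T$, we have $|r_t|\ge|r_e|$ for $t\in P_e$. Every generator occurring in $h_e$ thus has weight at most
\[
 w_e=(\Lambda^2|r_e|)^{-1/4}\le1/\Lambda .
\]
Say that a polynomial $p(z)$ \emph{majorizes} $X$ if, for each $j$, its coefficient of $z^j$ bounds the sum of the moduli of the degree-$j$ coefficients of $X$. By \eqref{eq:g}, applying $g_\xi$ multiplies a common majorant of the components of a vector by at most $(1+z)^2$. So $\langle u_i,u_j\rangle$ is majorized by $3(1+z)^{2m}$. Since $2mw_e\le2/3$,
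\[
 |r_e|\,\|h_e\|\le3|r_e|\sum_{j\ge4}\frac{(2mw_e)^j}{j!}\le2|r_e|m^4w_e^4\,e^{2/3}=\frac{2e^{2/3}}{9m}.
\]
Therefore $\|W\|\le(1+2e^{2/3})/9<0.55<\log2$, and \eqref{eq:pert} shows that $Z_H(\br)\ne0$.
\end{proof}

We can now assemble the characterization.

\begin{theorem}\label{thm:main}
For a connected graph $G$ with $m\ge1$ edges, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $C_G(\bv)\ne0$ whenever $\Re v_e<-3m^{5/2}|v_e|^{3/2}$ for all edges $e$.
\item[\rm(b)] $G$ has property {\rm BC}$(\alpha)$ for some $\alpha>4/3$.
\item[\rm(c)] $G$ is planar.
\end{itemize}
If $G$ is planar, then $\alpha(G)=2$ when $G$ is series-parallel, and $\alpha(G)=3/2$ otherwise.
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b): Take $\alpha=3/2$.

(b) $\Longrightarrow$ (c): By Lemma~\ref{lem:minor} and Proposition~\ref{prop:examples}, $G$ has neither $K_5$ nor $K_{3,3}$ as a minor. It is therefore planar, by the Kuratowski--Wagner theorem \cite{Diestel}.

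(c) $\Longrightarrow$ (a): Apply Proposition~\ref{prop:forest} to $G^*$ and use \eqref{eq:dual}.

Series-parallel graphs have BC$(2)$ by \cite[Theorem 5.6]{RS}. Every other graph has a $K_4$ minor \cite{Diestel}, so its exponent is at most $3/2$ by Lemma~\ref{lem:minor} and Proposition~\ref{prop:examples}.
\end{proof}

\section{Complete graphs have the smallest exponent}\label{sec6}

Finally we show that a weakened multivariate Brown--Colbourn property holds for all graphs, and we find the best exponent for each number of vertices.

\begin{theorem}\label{thm:all}
Every connected graph on $n\ge3$ vertices has property {\rm BC}$(\frac{n-1}{n-2})$. Moreover, $\alpha(K_n)=\frac{n-1}{n-2}$.
\end{theorem}

\begin{proof}
Put $\alpha=(n-1)/(n-2)$. By Proposition~\ref{prop:examples}, only the first assertion needs proof.

Two parallel edges act as one edge of weight $v=v_1+v_2+v_1v_2$. Suppose that $v_1,v_2\in D(\alpha,\Lambda)$ with $\Lambda>1$, and let $\mu=\max|v_i|<1$. Then $\Re v<-(\Lambda-1)\mu^\alpha$ and $|v|\le3\mu$, so $v\in D(\alpha,(\Lambda-1)/9)$. We may therefore assume that $G$ is simple.

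Let all $v_e\in D(\alpha,\Lambda)$, where $\Lambda=2^mn$. Put $c_e=-v_e$ and $\delta_e=\Lambda|c_e|^{1/(n-2)}$. Then $\Re c_e>\delta_e|c_e|$, and in particular $\delta_e<1$. The Laplacian $L({\bf c})$ has positive definite real part, so $T_G({\bf c})\ne0$. The same holds for every contraction of $G$.

For a non-loop edge $e$, the ratio $R=T_{G/e}({\bf c})/T_G({\bf c})$ is the voltage across $e$ under a unit current between its ends. The energy identity gives $\Re R\ge(\Re c_e)|R|^2$, so $|c_eR|\le1/\delta_e$. Contracting edges successively, we obtain for every forest $F$
\begin{equation}\label{eq:contract}
 \big|\bv^FT_{G/F}(\bv)/T_G(\bv)\big|\le\prod_{e\in F}\delta_e^{-1}.
\end{equation}

Classify connected spanning subgraphs by their set $S$ of non-bridges. This gives
\[
 C_G(\bv)=\sum_S\bv^S\,T_{G/S}(\bv),
\]
where $S$ runs over the edge sets that are unions of cycles. The empty set contributes $T_G$. It suffices to show that each other term has modulus at most $(n-1)|T_G|/\Lambda$.

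Let $F$ be a maximal forest in $S$ that maximizes $|{\bf c}^F|$. Then $T_{G/S}=T_{G/F}$. Assign each $e\in F$ to an edge $f\in S\setminus F$ whose fundamental cycle contains $e$. Then $|c_e|\ge|c_f|$, and so $\delta_e\ge\delta_f$. If no $f$ receives more than $n-2$ edges, \eqref{eq:contract} bounds the modulus of the term by
\[
 |T_G|\prod_{f\in S\setminus F}|c_f|\,\delta_f^{-(n-2)}\le|T_G|/\Lambda .
\]

Otherwise some $f$ receives $n-1$ edges. Then $F$ is a spanning tree with $|c_e|\ge|c_f|$ on all its edges, and the term has modulus at most $|{\bf c}^F|\,|c_f|$. Let $T$ be a spanning tree of $G$ maximizing $|{\bf c}^T|$. Such a tree also maximizes the smallest weight, so $|c_t|\ge|c_f|$ for all $t\in T$.

On functions $\phi$ modulo constants, use the coordinates $|c_t|^{1/2}(\phi_x-\phi_y)$ for $t=xy\in T$. Let $N$ be the matrix of the Laplacian bilinear form in these coordinates. Then $|\det N|=|T_G|/|{\bf c}^T|$. The Hermitian part of $N$ is at least $\delta_fI$, so its $n-1$ singular values are all at least $\delta_f$.

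Now let $xy$ be an edge with $|c_{xy}|$ maximal. Since $G$ is simple, the form takes the value $-c_{xy}$ on the indicator functions of $x$ and $y$. Each of these has squared norm at most $(n-1)|c_{xy}|$. So the largest singular value of $N$ is at least $1/(n-1)$. Consequently
\[
 |T_G|\ge\frac{|{\bf c}^T|\,\delta_f^{\,n-2}}{n-1}\ge\frac{\Lambda\,|{\bf c}^F|\,|c_f|}{n-1},
\]
which is the required bound.
\end{proof}

Every exponent determined here has the form $1+1/k$ with $k$ an integer. We do not know whether this is true for all graphs. By Lemma~\ref{lem:minor} and the graph minor theorem, each property BC$(\alpha)$ has finitely many minimal connected obstructions. They are $K_4$ for $3/2<\alpha\le2$, and $K_5$ and $K_{3,3}$ for $4/3<\alpha\le3/2$. The first unknown case is $\alpha=4/3$.

\end{document}
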